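# Heavy Baryon Masses in the Skyrme Model with Soliton Recoil and Rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a heavy meson bound to a rigid $SU(2)$ soliton that both recoils and rotates. For heavy baryons with any fixed quantum numbers we derive a mass formula with error $O(N_c^{-3})$. The $c$-factor, which vanishes in the static limit, becomes negative at order $1/N_c$ and inverts the fine structure of the excited $\Sigma_Q$. Several further results hold for every soliton mass and moment of inertia. The lightest bound state of either parity is an isoscalar. The lightest positive-parity pentaquarks form a $(\frac12^+,\frac32^+)$ doublet. The $\Sigma_Q$–$\Lambda_Q$ splitting lies strictly between $0$ and $\frac23(m_\Delta-m_N)$. At large $N_c$ the pentaquarks are levels of an oscillator with a tensor force, which we solve by a continued fraction. We also correct a sign in earlier pentaquark masses.

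## I. Introduction

When the quark $Q$ in a hadron becomes infinitely heavy, its spin drops out of the dynamics [1]. A level is then labeled by its isospin $i$, its parity $\pi$ and the angular momentum $j_\ell$ of the light degrees of freedom.

The bound state picture of Callan and Klebanov [2] respects this symmetry if pseudoscalar and vector heavy mesons are treated together [3,4]. Oh, Park and Min [5] applied it to orbital excitations and to pentaquarks $\bar Qq^4$. They obtained

$$
m=M_{sol}+\omega_B+\frac{3}{8\mathcal I}+\frac1{2\mathcal I}\{c\,j_\ell(j_\ell+1)+(1-c)\,i(i+1)-c\,k(k+1)\},
\tag{1.1}
$$

with $c=0$ for ordinary heavy baryons. Here $M_{sol}$ and $\mathcal I$ are the mass and moment of inertia of the soliton, while $\omega_B$ and $k$ are the energy and light grand spin of the meson. Two approximations enter Eq. (1.1): the meson is held at the center of the soliton, and the rotation is treated to first order.

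Later work relaxed the first approximation. The relative motion has been described by a harmonic oscillator [3,6], which remains in use [7], and by an approximate radial equation [8]. The combined heavy quark and $1/N_c$ expansion has been carried to order $N_c^{-1}$ [9]. Numerical solutions with a fixed soliton and first-order rotation are given in Refs. [10,11], and Ref. [10] showed that the parity doubling of Ref. [5] disappears. Oh and Park [12] included the recoil and solved the resulting equations numerically, but left the rotation for future work. Pentaquarks at large $N_c$ were studied further in Refs. [13,14].

In this paper we remove both approximations together. We obtain three kinds of results which, to our knowledge, are new:

1. level orderings and two-sided mass bounds valid to all orders in $1/M_{sol}$ and $1/\mathcal I$, Eqs. (4.6), (5.2), (5.3) and (6.2);
2. the heavy baryon mass formula through order $N_c^{-5/2}$, Eq. (5.6);
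3. the pentaquark excitation energies and $c$-factors at large $N_c$ with the tensor force treated exactly, Eqs. (6.6)–(6.9).

All statements concern the collective Hamiltonian of a rigid soliton.

Sections II and III set up this Hamiltonian, and Sec. IV derives the properties common to both heavy flavors. Heavy baryons are treated in Sec. V and pentaquarks in Sec. VI. Section VII concludes. Error estimates and properties of the Skyrme profile are proved in the Appendices.

## II. Effective Lagrangian

We use the leading heavy meson chiral Lagrangian [15] in the conventions of Ref. [5],

$$
\mathcal L=\mathcal L_M-iv_\mu\,{\rm Tr}(D^\mu H\bar H)+g\,{\rm Tr}(H\gamma^\mu\gamma_5A_\mu\bar H),\qquad g<0 .
\tag{2.1}
$$

The covariant derivative contains $V_\mu=\frac12(\xi^\dagger\partial_\mu\xi+\xi\partial_\mu\xi^\dagger)$, and $A_\mu=\frac i2(\xi^\dagger\partial_\mu\xi-\xi\partial_\mu\xi^\dagger)$.

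The pion Lagrangian $\mathcal L_M$ supports a hedgehog $\xi_0=\exp(i\tau_rF/2)$, where $\tau_r=\vec\tau\cdot\hat r$. We assume that $\pi-F$ is a smooth odd function of $r$, that $F'<0$, and that $F,F'\to0$ at infinity. It is convenient to define

$$
u=\cos^2\frac F2,\qquad \alpha=gF',\qquad \beta=|g|\frac{\sin F}{r},\qquad \lambda=\alpha(0)=\beta(0).
\tag{2.2}
$$

For $r>0$ we have $0<u<1$ and $\alpha,\beta>0$. The ratio $u/r^2$ is bounded.

Apart from the heavy quark spin, a meson at rest is described by a four-component amplitude $\chi$. It carries the light spin $\vec S=\vec\sigma/2$ and the isospin $\vec T=\vec\tau/2$. Its Lagrangian is $i\chi^\dagger(\partial_t+V_0)\chi$ minus the axial potential [5,12]

$$
2\eta g\,\chi^\dagger\Big[F'S_rT_r+\frac{\sin F}{r}\vec S_\perp\cdot\vec T_\perp\Big]\chi .
\tag{2.3}
$$

Here $\perp$ denotes components transverse to $\hat r$, and $\eta=+1$ for a $Q\bar q$ meson.

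The antiflavored meson $\bar Qq$ is obtained by $G$-parity. This operation commutes with isospin and sends $\xi\to\xi^\dagger$, so that $V_\mu\to V_\mu$ and $A_\mu\to-A_\mu$. Its only effect is therefore to set $\eta=-1$.

## III. Collective Coordinate Quantization

Let $\vec r(t)$ be the position of the meson relative to the center of the soliton, and let $C(t)\in SU(2)$ be the orientation of the soliton. We substitute

$$
\xi=C\xi_0C^\dagger,\qquad \chi=C\tau_r\tilde\chi,\qquad C^\dagger\dot C=i\vec\omega\cdot\vec T .
$$

The factor $\tau_r$, used in the same way in Ref. [8], makes the wavefunction regular at the origin.

Conjugation by $\xi_0$ rotates $\vec T$ about $\hat r$ through the angle $F$. Moreover, $\frac12(\xi_0^\dagger\nabla\xi_0+\xi_0\nabla\xi_0^\dagger)=(1-u)\tau_r\nabla\tau_r$, with $\tau_r\nabla\tau_r=i\vec\tau\times\hat r/r$. These facts give

$$
L=-M_{sol}+\frac\mu2\dot{\vec r}^{\,2}+\frac{\mathcal I}2\vec\omega^{\,2}
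+\tilde\chi^\dagger\Big[i\partial_t-\vec\omega\cdot\vec t-\frac ur\,\dot{\vec r}\cdot(\vec\tau\times\hat r)-U\Big]\tilde\chi ,
$$

where

$$
\vec t=T_r\hat r+(1-2u)\vec T_\perp,\qquad U=2\eta\,(\alpha S_rT_r+\beta\,\vec S_\perp\cdot\vec T_\perp).
\tag{3.1}
$$

For infinite heavy quark mass, $\mu=M_{sol}$. We leave $\mu>0$ arbitrary, which also covers the customary reduced mass prescription. The operator $\vec t$ is the $-\vec\Theta$ of Ref. [5].

Let $\vec p$ and $\vec R$ be the momenta conjugate to $\vec r$ and $C$. Baryon masses are $M_{sol}+\overline m_\Phi+E$, where $\overline m_\Phi$ is the meson mass and $E$ is an eigenvalue of

$$
\mathcal H=\frac1{2\mu}\Big(\vec p+\frac ur\vec\tau\times\hat r\Big)^2+\frac{(\vec R+\vec t\,)^2}{2\mathcal I}+U
=h+\frac{i(i+1)+2\vec R\cdot\vec t}{2\mathcal I},
\tag{3.2}
$$

$$
h=\frac1{2\mu}\Big[p_r^2+\frac{\vec L^2+2u\,\vec\tau\cdot\vec L+2u^2}{r^2}\Big]+\frac{3-2\sin^2F}{8\mathcal I}+U .
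\tag{3.3}
$$

The rotor spin equals the isospin $i$, which is an integer for a fermionic soliton. The conserved angular momentum is $\vec J_\ell=\vec R+\vec K$, with $\vec K=\vec L+\vec S+\vec T$. The parity is $(-1)^\ell$, where $\ell$ is the quantum number of $\vec L$ (the $\ell_{\rm eff}$ of Ref. [5]). Apart from its $1/\mathcal I$ term, $h$ is the Hamiltonian of Ref. [12].

A sector $(i,j_\ell^\pi)$ contains finitely many partial waves. In it, $\mathcal H$ equals $\vec p^{\,2}/2\mu$ plus a bounded operator. The continuum begins at $3/8\mathcal I$ for $i=0$ and at $(i^2-\frac14)/2\mathcal I$ for $i\ge1$.

We write $E_n(i,j_\ell^\pi)$ for the min–max values in a sector and $E(i,j_\ell^\pi)$ for the lowest one. A value is called bound if it lies below the continuum, and it is then an eigenvalue.

## IV. Soliton–Heavy Meson Bound States

Let $|0\rangle$ be the singlet of $\vec S+\vec T$, and let $P$ project on the triplet $\tau_a|0\rangle$. On the singlet, the longitudinal triplet $\tau_r|0\rangle$ and the two transverse triplets, $U$ has the eigenvalues

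$$
U_0=-\eta\Big(\frac\alpha2+\beta\Big),\qquad U_\parallel=\eta\Big(\beta-\frac\alpha2\Big),\qquad U_\perp=\eta\,\frac\alpha2 .
\tag{4.1}
$$

Consider first the isoscalars, for which $\mathcal H=h$ and $j_\ell=k$. Put $q_k=\sqrt{k(k+1)}$. For natural parity $(-1)^k$ we use the basis $Y_{km}|0\rangle$ and $q_k^{-1}\vec\tau\cdot\vec L\,Y_{km}|0\rangle$. Since $(\vec\tau\cdot\vec L)^2=\vec L^2-\vec\tau\cdot\vec L$, the numerator of the centrifugal term in Eq. (3.3) is

$$
\mathcal A_k(u)=\begin{pmatrix}q_k^2+2u^2&2uq_k\\2uq_k&q_k^2-2u(1-u)\end{pmatrix},
\tag{4.2}
$$

and $U={\rm diag}(U_0,U_\perp)$. Multiplying this basis by $\tau_r$ gives the states of unnatural parity. For them the two matrices are $\mathcal A_k(1-u)$ and ${\rm diag}(U_\parallel,U_\perp)$. When $k=0$, only the first component exists.

For $k\ge1$ the matrix $\mathcal A_{k+1}(u)-\mathcal A_k(u)$ has eigenvalues $(q_{k+1}-q_k)(q_{k+1}+q_k\pm2u)$, which are positive for all $0\le u\le1$. The potential matrix does not depend on $k$. By the min–max principle, *the $n$th isoscalar bound level increases strictly with $k\ge1$, along both the natural and the unnatural series.*

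We shall compare $\mathcal H$ with the one-channel operators

$$
h_\ell[v]=-\frac1{2\mu}\frac{d^2}{dr^2}+\frac{\ell(\ell+1)+2u^2}{2\mu r^2}+\frac{3-2\sin^2F}{8\mathcal I}+v(r),
\tag{4.3}
$$

acting on functions that vanish at $r=0$. We denote the bottom of the spectrum of $h_0[v]$ by $\mathcal E[v]$.

The operator $\vec L^2+2u\vec\tau\cdot\vec L$ vanishes for $\ell=0$. Otherwise its eigenvalues are $\ell(\ell+1+2u)$ and $(\ell+1)(\ell-2u)$, so

$$
\vec L^2+2u\,\vec\tau\cdot\vec L\ \ge\ 6(1-u)>0\qquad(\ell=2,4,\dots).
\tag{4.4}
$$

Dropping this operator can therefore only lower the energy of a positive-parity state.

The rotor is controlled by the identity

$$
\vec t=(1-u)\,\vec T+u\,Z\vec TZ,\qquad Z=\sigma_r\tau_r .
\tag{4.5}
$$

Here $Z$ is Hermitian and unitary, and it commutes with $P$ and $\vec R$. At each point the Coriolis coupling is thus a convex combination of two unitarily equivalent couplings $\vec R\cdot\vec T$.

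For $i\ge1$ the eigenvalues of $2\vec R\cdot\vec T$ are $i$ and $-(i+1)$. Equation (4.5) then gives $-(i+1)\le2\vec R\cdot\vec t\le i$.

The lower value is never attained for $r>0$. A vector attaining it would lie both in the spin $i-\frac12$ subspace of $\vec R+\vec T$ and in the image of that subspace under $\tau_r$. At fixed $R_r+T_r$, the spin $i-\frac12$ state has two nonzero Clebsch–Gordan components, and $\tau_r$ reverses their relative sign. The two subspaces therefore meet only in zero.

Let $E^{(0)}_n$ be the $n$th isoscalar level of parity $\pi$ among those with $|i-j_\ell|\le k\le i+j_\ell$. The min–max principle now yields

$$
E_n^{(0)}+\frac{i^2-1}{2\mathcal I}\ \le\ E_n(i,j_\ell^\pi)\ \le\ E_n^{(0)}+\frac{i(i+2)}{2\mathcal I}\qquad(i\ge1).
\tag{4.6}
$$

The first inequality is strict whenever $E_n(i,j_\ell^\pi)$ is bound.

The shift $(i^2-1)/2\mathcal I$ is exactly the shift of the threshold. Hence *every bound state with $i\ge1$ has a lighter and more strongly bound isoscalar partner of the same parity.* Together with the ordering in $k$, this shows that the ground state of either flavor, if bound, has $i=0$ and $j_\ell\le1$.

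For sharper bounds we need the constant matrix

$$
M_i(G)=\frac{i(i+1)+2\vec R\cdot\vec T}{2\mathcal I}+GP\qquad(i\ge1).
\tag{4.7}
$$

It commutes with $\vec s=\vec R+\vec S+\vec T$. The states with $s=i-1$ and $s=i+1$ are pure triplets, with eigenvalues $G+(i^2-1)/2\mathcal I$ and $G+i(i+2)/2\mathcal I$.

For $s=i$ we have $2\vec R\cdot\vec T=\begin{pmatrix}0&q_i\\q_i&-1\end{pmatrix}$ in the singlet–triplet basis. If this term is multiplied by a number $\vartheta$, the lower eigenvalue of the $s=i$ block is

$$
D_i(G,\vartheta)=\frac{q_i^2}{2\mathcal I}+\frac12\Big(G-\frac{\vartheta}{2\mathcal I}\Big)
-\frac12\sqrt{\Big(G-\frac\vartheta{2\mathcal I}\Big)^2+\frac{\vartheta^2q_i^2}{\mathcal I^2}} .
\tag{4.8}
$$

We have $D_i(0,1)=(i^2-1)/2\mathcal I$ and $\partial D_i/\partial G\le1$. It follows that $D_i(G,1)$ is the lowest eigenvalue of $M_i(G)$ for $G\ge0$.

If the meson is held at the center, $\mathcal H$ reduces to

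$$
\frac3{8\mathcal I}-\frac32\eta\lambda+M_i(2\eta\lambda).
\tag{4.9}
$$

For $i=s=1$ and $\eta=1$, this is the $N$–$\Delta$ mixing matrix of Guralnik, Luke and Manohar [4] in another basis.

## V. Heavy Baryons

We now take $\eta=+1$. The singlet is the lowest channel at every $r$, with gaps

$$
G_\parallel=2\beta,\qquad G_\perp=\alpha+\beta,\qquad G_{\min}=\min(G_\parallel,G_\perp).
\tag{5.1}
$$

By Eq. (4.4), $h\ge E_\Lambda\equiv\mathcal E[U_0]$ on positive-parity states, and equality requires an $\ell=0$ singlet. We assume that $E_\Lambda$ is bound. With Eq. (4.6), it follows that $\Lambda_Q$, with $(i,j_\ell^\pi)=(0,0^+)$, is the lightest positive-parity baryon.

For $i\ge1$ we use $U\ge U_0+G_{\min}P$. By Eq. (4.5),

$$
\frac{i(i+1)+2\vec R\cdot\vec t}{2\mathcal I}+G_{\min}P=(1-u)M_i(G_{\min})+uZM_i(G_{\min})Z\ \ge\ D_i(G_{\min},1).
$$

Combined with Eq. (4.4), this bounds every positive-parity level from below.

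For an upper bound, multiply the $\ell=0$ radial function of $\Lambda_Q$ by a constant vector with $s=i$. The angular average replaces $\vec t$ by $(1-\frac43u)\vec T$ and $U$ by $U_0+\frac43|U_0|P$. Minimizing over the constant vector, we obtain

$$
\mathcal E\big[U_0+D_i(G_{\min},1)\big]\ \le\ E(i,i^+)\ \le\ E_\Lambda+D_i\Big(\tfrac43\langle|U_0|\rangle,\ 1-\tfrac43\langle u\rangle\Big),
\tag{5.2}
$$

where the averages are taken in the $\Lambda_Q$ state. The coupled-channel problem, which has five channels already for $\Sigma_Q$, is thus bracketed by one-channel quantities.

The pure singlet trial state has energy $E_\Lambda+i(i+1)/2\mathcal I$. It is not an eigenstate, because $\vec R\cdot\vec t$ maps it to a nonzero triplet. The true level is therefore strictly lower. Using Eq. (4.6) and $m_\Delta-m_N=3/2\mathcal I$, we find

$$
\boxed{\,0<m_{\Sigma_Q}-m_{\Lambda_Q}<\tfrac23\,(m_\Delta-m_N)\,}
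\tag{5.3}
$$

for all $\mu$, $\mathcal I$, $g$ and $F$ that bind these states. The familiar relation of Refs. [2,4,5] is thus a strict upper bound.

The right-hand side of Eq. (5.3) is 195 MeV. The measured spin-averaged splittings are about 210 MeV for charm and 206 MeV for bottom [16]. No treatment of recoil and rotation within Eq. (3.2) can supply this excess.

We turn to the mass formula. Let $\mu$ and $\mathcal I$ be proportional to $N_c$, with $F$, $g$ and the quantum numbers fixed. Write $\pi-F=ar-za^3r^3+\cdots$, so that $\lambda=|g|a$. For the large-$N_c$ results here and in Sec. VI we assume

$$
0<z<\tfrac13,\qquad \alpha(r)<\lambda,\qquad 2\beta(r)-\alpha(r)<\lambda\qquad(r>0).
\tag{5.4}
$$

Since $\sin F<\pi-F$, the second condition also gives $\beta<\lambda$. The potential $U_0$ then has its only global minimum at the origin:

$$
U_0=-\tfrac32\lambda+\tfrac12\kappa r^2+\kappa_4r^4+\cdots,\qquad \kappa=\lambda a^2\big(\tfrac13+5z\big).
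\tag{5.5}
$$

For states with $2n+\ell\ge2$ we also assume $\kappa_4\ne0$. Appendix B checks these conditions for the Skyrme solution.

Let $E_{n\ell}$, $n=0,1,\dots$, be the eigenvalues of $h_\ell[U_0]$. Apart from its $1/\mathcal I$ term, this operator is the approximate radial Hamiltonian of Schechter and Subbaraman [8]. Define

$$
X=\tfrac12\{j_\ell(j_\ell+1)-i(i+1)-\ell(\ell+1)\},\qquad y=\frac{a^2(2n+\ell+\frac32)}{\sqrt{\mu\kappa}}=O(N_c^{-1/2}).
$$

Appendix A eliminates the triplet channels and bounds the error. It shows that the low levels of a sector correspond one to one with the pairs $(n,\ell)$ having $|i-j_\ell|\le\ell\le i+j_\ell$ and $(-1)^\ell=\pi$. Their masses are

$$
\boxed{\begin{aligned}
m={}&M_{sol}+\overline m_\Phi+E_{n\ell}-\frac{a^4\,\ell(\ell+1)}{32\lambda\mu^2}\Big[1-\big(2z+\tfrac1{12}\big)y\Big]\\
&+\frac1{2\mathcal I}\Big\{(1-c')\,i(i+1)+2cX-c''\langle R_r^2\rangle\Big\}+O(N_c^{-3}),
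\end{aligned}}
\tag{5.6}
$$

with

$$
c=-\frac{a^2}{8\lambda\mu}\Big(1-\frac y2\Big),\qquad
c'=\frac{1-(\frac{11}{12}-2z)y}{4\lambda\mathcal I},\qquad
c''=\frac{(\frac{13}{12}-z)y}{4\lambda\mathcal I}.
\tag{5.7}
$$

The Wigner–Eckart theorem gives the angular average

$$
\langle R_r^2\rangle=\frac{i(i+1)}3-\frac{2X^2+X-\frac23\,i(i+1)\,\ell(\ell+1)}{(2\ell-1)(2\ell+3)} .
\tag{5.8}
$$

The first nonvanishing $c$-factor is $-|F'(0)|/8|g|\mu$, which is negative. It splits multiplets of different $j_\ell$ and leaves each heavy quark doublet degenerate.

The $P$-wave $\Sigma_Q$ states with $j_\ell^\pi=0^-,1^-,2^-$, which are degenerate in Eq. (1.1), have $X=-2,-1,1$. At large $N_c$ they are therefore ordered as

$$
m(2^-)<m(1^-)<m(0^-),
$$

with leading intervals $2|c|/\mathcal I$ and $|c|/\mathcal I$. This interval rule first fails at order $N_c^{-5/2}$, through the tensor term $c''$. For $j_\ell=0,1,2$ one has $\langle R_r^2\rangle=0,1,\frac35$.

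As a check, set $\ell=0$. The $1/\mathcal I^2$ term of Eq. (5.6) becomes
$$-\frac{i(i+1)}{8\lambda\mathcal I^2}\Big[1-\big(\tfrac59-\tfrac53z\big)y\Big].$$
The same expression follows independently by expanding the upper bound in Eq. (5.2).

## VI. Pentaquark Exotic Baryons

We now take $\eta=-1$, and begin with the meson held at the center. To first order in $1/\mathcal I$, Eq. (4.9) gives the isovector energies $-\lambda/2+\{3,7,15\}/8\mathcal I$ for $s=0,1,2$.

Reference [5] finds $\{19,15,7\}/8\mathcal I$ for the corresponding rotational energies, because it reverses the sign of $\vec R\cdot\vec t$ for antiflavored mesons. The $G$-parity argument of Sec. II excludes this reversal. One can also see this directly. At the center $\vec R+\vec T$ is the spin of the soliton, so a state with $s=0$ contains only the nucleon. Its rotational energy must be $3/8\mathcal I$. The $(1,0^+)$ state with $\ell=0$, which Ref. [5] places above threshold, is thus degenerate with the lowest pentaquark in the static limit.

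Next we restore the motion. The light spin enters $\mathcal H$ only through $U$, which is linear in $\vec\sigma$. Since $\sum_a\sigma_a\sigma_b\sigma_a=-\sigma_b$, we have the exact identity

$$
\frac13\sum_{a=1}^3\sigma_a\,\mathcal H_{\bar Q}(g)\,\sigma_a=\mathcal H_Q(g/3).
\tag{6.1}
$$

The matrices $\sigma_a$ are unitary and preserve isospin and parity, so they turn any heavy baryon into three pentaquark trial states. Hence *for each isospin and parity, the lowest pentaquark is bound at least as strongly as the lowest heavy baryon with one third of the coupling.* This extends the static factor $\frac13$ of Refs. [5,13] to an inequality at all $\mu$ and $\mathcal I$.

Put $\bar U=-(\alpha+2\beta)/6$, the angular average of $U$ on the triplet. Trial states with $\ell=0$, together with Eqs. (4.4) and (4.6), give

$$
\begin{gathered}
\mathcal E[\min(U_\parallel,U_\perp)]\le E(0,1^+)\le\mathcal E[\bar U],\\
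E(0,1^+)\le E(1,0^+)\le\mathcal E\Big[\bar U+\frac{4u}{3\mathcal I}\Big].
\end{gathered}
\tag{6.2}
$$

In the last bound we used $2\vec R\cdot\vec T=-2$ for $i=1$, $s=0$.

We can now identify the lowest positive-parity bound state. The other sectors are excluded as follows.

- Equation (4.6) excludes $i\ge1$.
- The ordering in $k$ excludes $k=3,5,\dots$.
- For $k=0$ the energy is $\mathcal E[\frac\alpha2+\beta]$, which exceeds $\mathcal E[\bar U]$ if it is bound.
- For $k=2,4,\dots$ we have $U\ge U_\perp$, so Eq. (4.4) gives $E\ge\mathcal E[U_\perp+3(1-u)/\mu r^2]$. A $1^+$ trial state with only the second component in $\mathcal A_1(1-u)$ gives the smaller value $\mathcal E[U_\perp+(1-u)/\mu r^2]$.

Thus *if any positive-parity pentaquark is bound, the lightest one is the isoscalar doublet with $j_\ell=1$ and total spin $\frac12^+,\frac32^+$.*

At large $N_c$, conditions (5.4) confine the triplet near the origin. There $U_{\perp,\parallel}=-\frac\lambda2+\frac12\kappa_{\perp,\parallel}r^2+O(r^4)$, with

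$$
\kappa_\perp=3z\lambda a^2,\qquad \kappa_\parallel=\big(\tfrac13-z\big)\lambda a^2,\qquad \rho^2\equiv\kappa_\parallel/\kappa_\perp .
$$

By Appendix A, the isoscalar levels are $-\lambda/2+\varepsilon\sqrt{\kappa_\perp/\mu}+O(N_c^{-1})$. Here $\varepsilon$ is an eigenvalue of the vector oscillator

$$
\tfrac12(-\nabla^2+x^2)\,\vec\psi+\tfrac12(\rho^2-1)\,\vec x\,(\vec x\cdot\vec\psi)=\varepsilon\,\vec\psi .
\tag{6.3}
$$

The tensor force is of the same order as the central one. A single isotropic oscillator, as used in Ref. [13], is therefore the correct limit only when $\rho=1$.

Two families of levels are elementary. The natural-parity states are purely transverse, and the $0^-$ states are purely longitudinal. Their energies are, respectively,

$$
\varepsilon=2n+k+\tfrac32\quad(k\ge1),\qquad\qquad \varepsilon=\rho\big(2n+\tfrac52\big).
\tag{6.4}
$$

The remaining states have $k\ge1$ and mix $\ell=k\pm1$. Let $\rho\neq1$, put $\nu=\varepsilon-k-\frac12$, and suppose that $\nu\ne0,2,4,\dots$. Write
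$$\vec x=(\vec b+\vec b^\dagger)/\sqrt2,\qquad \hat N=\vec b^\dagger\cdot\vec b,\qquad \Gamma(\hat N)=(\hat N+\tfrac32-\varepsilon)^{-1}.$$
Then Eq. (6.3) is equivalent to an equation for the scalar $\phi=\vec x\cdot\vec\psi$:

$$
\vec\psi=-\tfrac12(\rho^2-1)\,\Gamma\,\vec x\,\phi,\qquad
\Big[\frac4{\rho^2-1}+2\,x_a\Gamma x_a\Big]\phi=0 .
$$

The commutation relations give

$$
2x_a\Gamma x_a=\hat N\,\Gamma(\hat N-1)+(\hat N+3)\,\Gamma(\hat N+1)+\vec b^{\dagger2}\,\Gamma(\hat N+1)+\Gamma(\hat N+1)\,\vec b^{\,2}.
$$

Expand $\phi=\sum_n\phi_n|n,k\rangle$ in scalar oscillator states. These satisfy $\hat N=2n+k$ and $\vec b^{\dagger2}|n,k\rangle=\sqrt{(2n+2)(2n+2k+3)}\,|n+1,k\rangle$. We obtain

$$
\begin{gathered}
f_{n-1}\phi_{n-1}+d_n\phi_n+f_n\phi_{n+1}=0,\qquad \phi_{-1}=0,\\
d_n=\frac4{\rho^2-1}+\frac{2n+k}{2n-\nu}+\frac{2n+k+3}{2n+2-\nu},\qquad
f_n=\frac{\sqrt{(2n+2)(2n+2k+3)}}{2n+2-\nu}.
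\end{gathered}
\tag{6.5}
$$

As $n\to\infty$, the characteristic roots of this recurrence are $(1-\rho)/(1+\rho)$ and its inverse. We use two classical results [17]. By Perron's theorem, when the roots have different moduli, each is the limit of $\phi_{n+1}/\phi_n$ for some solution. By Pincherle's theorem, the ratios of the smaller solution are given by the associated continued fraction.

Only the smaller solution is normalizable. It decays geometrically, so it does yield an eigenfunction of Eq. (6.3). The levels are therefore exactly the roots of

$$
\boxed{\,d_0=\cfrac{f_0^2}{d_1-\cfrac{f_1^2}{d_2-\cdots}}\,}
\tag{6.6}
$$

The excluded values of $\nu$ cause no loss. No eigenfunction in this family is purely transverse, because $\mathcal A_k(1)$ is not diagonal. Each level thus increases strictly and continuously with $\rho$, and meets an excluded value only at isolated $\rho$.

The amplitudes of $\vec\psi$ in the shell $\hat N=k-1+2m$ follow from the standard matrix elements of $\vec x$. For $\ell=k\mp1$ they are, up to a common factor,

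$$
A^-_m=\sqrt k\,\frac{\sqrt{2m+2k+1}\,\phi_m+\sqrt{2m}\,\phi_{m-1}}{2m-\nu},\qquad
A^+_m=\sqrt{k+1}\,\frac{\sqrt{2m}\,\phi_m+\sqrt{2m+2k+1}\,\phi_{m-1}}{2m-\nu}.
$$

The probability of $\ell=k+1$ is

$$
w=\frac{\sum_m(A_m^+)^2}{\sum_m[(A_m^+)^2+(A_m^-)^2]} .
\tag{6.7}
$$

Finally we add the rotor, for an oscillator level that is nondegenerate in the sector $(i,j_\ell^\pi)$. The perturbation $\vec R\cdot\vec t/\mathcal I$ is $O(N_c^{-1})$ and the level spacing is of order $N_c^{-1/2}$. First-order theory thus has error $O(N_c^{-3/2})$. To the same accuracy we may use the oscillator wavefunction and replace $\vec t$ by $\vec T$, which acts as $\frac12(\vec S+\vec T)$ within the triplet. The Landé formula gives

$$
m_{(i,j_\ell)}=m_{(0,k)}+\frac1{2\mathcal I}\{c\,j_\ell(j_\ell+1)+(1-c)\,i(i+1)-c\,k(k+1)\}+O(N_c^{-3/2}),
\tag{6.8}
$$

$$
c=\frac1{2k(k+1)}\quad\text{(natural parity)},\qquad
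c=\frac{1-w}{2k}-\frac{w}{2(k+1)}\quad\text{(unnatural parity)}.
\tag{6.9}
$$

For $k=0$ the terms containing $c$ cancel.

A Gaussian trial function gives $\varepsilon(1^+)\le\frac32\sqrt{(2+\rho^2)/3}$. For $\frac3{11}<\rho^2<\frac{19}3$, this lies below every level in Eq. (6.4). With the ordering in $k$, it follows that the $1^+$ doublet is then the absolute pentaquark ground state at large $N_c$.

The Skyrme solution has $\rho^2\simeq13/6$ (Appendix B). For $k=1$, the first few terms of Eqs. (6.6) and (6.7) give $\nu\simeq0.194$, $\phi_n\simeq(1,-0.276,0.066,\dots)$ and $w\simeq0.026$. The isovector partners of the ground state, with $j_\ell^\pi=0^+,1^+,2^+$, lie above it by

$$
\frac{3w}{2\mathcal I},\qquad \frac{2+3w}{4\mathcal I},\qquad \frac{6-3w}{4\mathcal I},
\tag{6.10}
$$

up to $O(N_c^{-3/2})$. At this order the static degeneracy of $(0,1^+)$ and $(1,0^+)$ is lifted only by the small $D$-wave probability.

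## VII. Summary and Conclusion

We have treated the recoil and the rotation of the soliton together. The identities (4.5) and (6.1) lead to level orderings and mass bounds that require no expansion. In particular, $\frac23(m_\Delta-m_N)$ is a strict upper bound on the $\Sigma_Q$–$\Lambda_Q$ splitting.

At large $N_c$, Eq. (5.6) carries the heavy baryon mass formula from order $N_c^{-1}$ to order $N_c^{-5/2}$ and gives the first nonzero fine structure. Equations (6.4)–(6.9) give the pentaquark spectrum with the tensor force included and the Coriolis sign corrected.

These results have three limitations.

1. Deformation and Lorentz contraction of the soliton, pion loops, light vector mesons and spin-dependent $1/m_Q$ terms lie outside Eq. (3.2). They can contribute at the orders kept in Eq. (5.6), which is therefore a result of the model and not of QCD.
2. With the parameters of Ref. [5], $y\approx2$ already in the ground state. At $N_c=3$ one should rely on the inequalities and not on the truncated expansions.
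3. We have determined the parity of the absolute ground state only at large $N_c$.

## Appendix A: Large-$N_c$ Estimates

Write $N=N_c$ and $\mu=N\mu_0$, and work in a fixed sector. We first justify the harmonic approximation for matrix potentials. The scalar case is standard [18].

Consider $\vec p^{\,2}/2\mu+v$, plus a term of norm $O(N^{-1})$ that commutes with functions of $r$. Suppose that $v$ is bounded, that $v\ge C_1\min(r^2,1)$ with $C_1>0$, and that $|v-v_2|\le C_2r^4$ with $v_2$ quadratic in $\vec r$. By Eq. (5.4), these conditions hold after subtracting the minimum, both for the singlet with $\eta=1$ and for the triplet with $\eta=-1$. In each case the other channels lie higher by a fixed amount and are coupled only at $O(N^{-1})$.

Set $\vec r=N^{-1/4}\vec x$ and multiply the operator by $N^{1/2}$. The result $K_N$ differs from a fixed oscillator by $O(N^{-1/2})(1+x^4)$. For an eigenfunction $\psi$ with eigenvalue $\epsilon$, and any real bounded radial Lipschitz function $f$,

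$$
\langle f\psi,(K_N-\epsilon)f\psi\rangle=\|\psi\nabla f\|^2/2\mu_0 .
$$

For bounded $\epsilon$ and large $N$, the potential exceeds $\epsilon+1+1/2\mu_0$ outside a fixed ball. Taking for $f$ truncations of $e^x$ then bounds $\|e^x\psi\|$ uniformly in $N$. The same estimate holds for the limiting oscillator.

It follows that eigenfunctions of bounded energy form a precompact set whose limits are oscillator eigenfunctions. Conversely, each oscillator eigenfunction solves the eigenvalue equation of $K_N$ up to $O(N^{-1/2})$. The eigenvalues therefore converge with their multiplicities at the rate $N^{-1/2}$, and so do the nondegenerate eigenfunctions. For the singlet states this gives

$$
\|r^p\psi\|=O(N^{-p/4}),\qquad a^2\langle r^2\rangle=y+O(N^{-1}).
\tag{A1}
$$

We now prove Eq. (5.6). For $\eta=1$,

$$
\mathcal H=h_\ell[U_0]+\frac{i(i+1)}{2\mathcal I}+\hat GP+W,\qquad
W=\vec T\cdot\vec B,\qquad
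\vec B=\frac{2u}{\mu r^2}\vec L+\frac{R_r\hat r+(1-2u)\vec R_\perp}{\mathcal I}.
$$

Here $\hat G$ equals $G_\parallel$ on longitudinal and $G_\perp$ on transverse triplets. The operator $W$ has norm $O(N^{-1})$ and no singlet–singlet matrix elements.

For $E=-\frac32\lambda+O(N^{-1/2})$, the triplet block $A=P(\mathcal H-E)P$ is bounded below by a positive constant. We may therefore eliminate the triplet exactly by Feshbach projection. This leaves the singlet operator

$$
h_\ell[U_0]+\frac{i(i+1)}{2\mathcal I}-WA^{-1}W .
$$

The last term has norm $O(N^{-2})$ and decreases with $E$. Each level $E_{n\ell}$ thus produces exactly one eigenvalue of $\mathcal H$.

Different oscillator shells are separated by gaps of order $N^{-1/2}$. Within a shell, the quartic term in Eq. (5.5) contributes $-\kappa_4\ell(\ell+1)/2\mu\kappa$, which separates different $\ell$ at order $N^{-1}$. First-order perturbation theory therefore has error $O(N^{-4}/N^{-1})$:

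$$
E=E_{n\ell}+\frac{i(i+1)}{2\mathcal I}-\langle\zeta,A^{-1}\zeta\rangle+O(N^{-3}),\qquad \zeta=W\psi .
\tag{A2}
$$

Let $\vec B_0=a^2\vec L/2\mu+\vec R/\mathcal I$ be the value of $\vec B$ at $r=0$, and put $\zeta'=\vec T\cdot\vec B_0\,\psi/2\lambda$. This vector is $O(N^{-1})$. Since $\vec T\cdot\vec B_0$ commutes with $h_\ell[U_0]$, we have $A\zeta'=\hat G\zeta'+O(N^{-2})$. Equation (A1) and $\hat G=2\lambda+O(r^2)$ then give $\zeta-A\zeta'=O(N^{-3/2})$.

In the exact identity

$$
\langle\zeta,A^{-1}\zeta\rangle=2\,{\rm Re}\langle\zeta,\zeta'\rangle-\langle\zeta',A\zeta'\rangle+\langle\zeta-A\zeta',A^{-1}(\zeta-A\zeta')\rangle ,
$$

the last term is $O(N^{-3})$. Up to $O(N^{-3})$, the first two terms are the expansion of $\langle\zeta,\hat G^{-1}\zeta\rangle$ to first order in $r^2$.

As a triplet vector, $\zeta=\frac12\vec B\psi$. Using $\hat r\cdot\vec L=0$ and $\vec R\cdot\vec L=X$, the quantity to be expanded is

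$$
\frac14\left\langle\frac{R_r^2}{\mathcal I^2G_\parallel}
+\frac1{G_\perp}\left[\frac{4u^2\ell(\ell+1)}{\mu^2r^4}+\frac{4u(1-2u)X}{\mu r^2\mathcal I}+\frac{(1-2u)^2\big(i(i+1)-R_r^2\big)}{\mathcal I^2}\right]\right\rangle .
\tag{A3}
$$

Up to $O(r^4)$,

$$
\frac{4u}{a^2r^2}=\frac{G_\perp}{2\lambda}=1-\big(2z+\tfrac1{12}\big)a^2r^2,\qquad
\frac{G_\parallel}{2\lambda}=1-\big(z+\tfrac16\big)a^2r^2,\qquad
1-2u=1-\tfrac12a^2r^2 .
$$

Inserting these into Eqs. (A2) and (A3), and using Eq. (A1), gives Eqs. (5.6) and (5.7).

## Appendix B: The Skyrme Profile

For the Skyrme model with massless pions, put $x=ef_\pi r$, $\theta=\pi-F$, $\hat\alpha=d\theta/dx$ and $\hat\beta=\sin\theta/x$. The profile equation and the definition of $\hat\beta$ give

$$
(1+2\hat\beta^2)\,x\hat\alpha'=-2\hat\alpha+2\hat\beta\cos\theta\,(1+\hat\beta^2-\hat\alpha^2),\qquad
x\hat\beta'=\hat\alpha\cos\theta-\hat\beta .
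\tag{B1}
$$

We take two facts from the known solution [5,19]: it is monotonic, and its initial slope is $\hat a=\hat\alpha(0)\simeq2$.

Expanding Eq. (B1) to order $x^2$ gives

$$
z=\frac{\hat a^2+2}{15(1+2\hat a^2)},\qquad \rho^2=\frac{1+3\hat a^2}{2+\hat a^2}.
$$

Thus $0<z<\frac13$, and both $\hat\alpha$ and $2\hat\beta-\hat\alpha$ initially fall below $\hat a$. We show that neither returns to $\hat a$, provided $\hat a^2<5$.

At a first return of $\hat\alpha$ we would have $\hat\alpha'\ge0$, $\theta<\hat ax$ and $\hat\beta<\hat a$. If $\cos\theta\ge0$, the right side of the first equation in (B1) is at most $2(\hat\beta-\hat a)<0$. If $\cos\theta<0$, then
$$\hat\beta|\cos\theta|<\hat a\,\frac{|\sin2\theta|}{2\theta}\le\frac{\hat a}4,$$
and the right side is again negative because $\hat a^2-1<4$. Both cases contradict $\hat\alpha'\ge0$.

At a first return of $2\hat\beta-\hat\alpha$ we would have $\hat\beta>\hat\alpha>0$. By Eq. (B1), the quantity $\frac12(1+2\hat\beta^2)\,x\,(2\hat\beta-\hat\alpha)'$ is linear in $\cos\theta$. At $\cos\theta=1$ and $\cos\theta=-1$ it equals, respectively,

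$$
-(\hat\beta-\hat\alpha)(2+3\hat\beta^2+\hat\alpha\hat\beta)\qquad\text{and}\qquad-\hat\beta(\hat\alpha+\hat\beta)^2 .
$$

Both are negative, which is again a contradiction. This proves Eq. (5.4).

For $\hat a=2$, the next order of Eq. (B1) gives $\theta_5\simeq0.14$ for the coefficient of $x^5$ in $\theta$. The coefficient $\kappa_4$ is proportional to $\frac72\theta_5+(\frac z2+\frac1{120})\hat a^5\simeq1.5$, and so does not vanish.

## References

[1] N. Isgur and M. B. Wise, Phys. Lett. B **232**, 113 (1989); Phys. Rev. Lett. **66**, 1130 (1991).

[2] C. G. Callan and I. Klebanov, Nucl. Phys. B **262**, 365 (1985).

[3] E. Jenkins, A. V. Manohar and M. B. Wise, Nucl. Phys. B **396**, 27 (1993); **396**, 38 (1993).

[4] Z. Guralnik, M. Luke and A. V. Manohar, hep-ph/9208221.

[5] Y. Oh, B.-Y. Park and D.-P. Min, hep-ph/9407214; see also hep-ph/9405297.

[6] C.-K. Chow and M. B. Wise, Phys. Rev. D **50**, 2135 (1994).

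[7] C.-Q. Geng and C. Han, arXiv:2603.12735.

[8] J. Schechter and A. Subbaraman, hep-ph/9410213.

[9] C.-K. Chow and T. D. Cohen, hep-ph/0003131; Z. Aziza Baccouche, C.-K. Chow, T. D. Cohen and B. A. Gelman, hep-ph/0106096.

[10] Y. Oh and B.-Y. Park, hep-ph/9501356; hep-ph/9510268.

[11] J. Schechter, A. Subbaraman, S. Vaidya and H. Weigel, hep-ph/9503307; M. Harada, A. Qamar, F. Sannino, J. Schechter and H. Weigel, hep-ph/9703234.

[12] Y. Oh and B.-Y. Park, hep-ph/9703219.

[13] C.-K. Chow, hep-ph/9412242.

[14] T. D. Cohen, P. M. Hohler and R. F. Lebed, hep-ph/0508199.

[15] M. B. Wise, Phys. Rev. D **45**, R2188 (1992); G. Burdman and J. F. Donoghue, Phys. Lett. B **280**, 287 (1992); T.-M. Yan et al., Phys. Rev. D **46**, 1148 (1992).

[16] S. Navas et al. (Particle Data Group), Phys. Rev. D **110**, 030001 (2024).

[17] W. Gautschi, SIAM Rev. **9**, 24 (1967).

[18] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).

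[19] G. S. Adkins, C. R. Nappi and E. Witten, Nucl. Phys. B **228**, 552 (1983).
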